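# Path-by-path uniqueness for SLE$_\kappa(\underline\rho)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation that defines the driving function of chordal SLE$_\kappa(\underline\rho)$ with boundary force points. Its solution is known to be unique in law. We prove that, for almost every Brownian path, the equation has exactly one solution up to the continuation threshold. In particular, SLE$_\kappa(\underline\rho)$ is a function of its Brownian motion. The difficult case is that of force points on both sides of the starting point. For two such points, with weights $\rho_L,\rho_R>-2$, we show that uniqueness holds for all continuous drivers if and only if $|\rho_L\rho_R|\le(\rho_L+2)(\rho_R+2)$. We also show that, for all such weights, the solution depends continuously on the driver at almost every Brownian path.

## 1. Introduction

The two-sided process SLE$_\kappa(\rho_L;\rho_R)$ is the Loewner chain whose driving function $W$ solves

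$$
W_t=w_t+\int_0^t\frac{\rho_L\,ds}{W_s-V^L_s}+\int_0^t\frac{\rho_R\,ds}{W_s-V^R_s},\qquad
V^{L,R}_t=\int_0^t\frac{2\,ds}{V^{L,R}_s-W_s},\tag{1.1}
$$

with $V^L\le W\le V^R$ and absolutely convergent integrals. Here $\rho_L,\rho_R>-2$, and $w=\sqrt\kappa B$ for a Brownian motion $B$. Thus $W$ moves in an interval whose endpoints it pushes outwards, and this interval is a single point at time zero. We ask whether $B$ determines $W$.

We obtain three results. First, we treat (1.1) as a deterministic problem and find the exact range of weights for which every continuous driver has a unique solution (Theorem 2.6). Many processes of interest lie outside this range, for example SLE$_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ with $4<\kappa<6$. Second, we prove that almost every Brownian path has a unique solution, whatever the weights, and that the solution map is continuous at such paths (Theorem 4.2). The competing solutions need not be adapted, so this is path-by-path uniqueness in the sense of Davie [7]. Finally, we extend the almost sure uniqueness to any finite set of boundary force points, up to the continuation threshold (Theorem 4.4). Strong existence and pathwise uniqueness follow.

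Three lines of earlier work are close to ours. The first is the construction of SLE$_\kappa(\underline\rho)$. With one force point, as in [10], the equation reduces to that of a Bessel process, which has a unique strong solution. The two-sided process can be built from a stationary diffusion by rescaling and changing time [14]. That time change depends on the solution, so the construction is a weak one. Miller and Sheffield [11] proved weak existence and uniqueness in law for any finite set of boundary force points. To our knowledge, pathwise uniqueness has remained open when there are force points at both $0^-$ and $0^+$.

The second concerns doubly perturbed Brownian motion, in which the endpoints of the interval are the running extrema of the path (see [12]). Davis [8] showed that the deterministic version of that equation can have several solutions. Chaumont and Doney [6] and Davis [9] proved pathwise uniqueness for Brownian motion at all admissible parameters. The method of [6], extended to a moving boundary in [15], counts round trips between the endpoints and controls the difference of two solutions over each trip. In (1.1) both endpoints act at all times, and they need not be hit, so we use a different argument.

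The third is the Skorokhod problem in a quadrant, where our deterministic condition appears as a bound on a spectral radius. Bass and Burdzy treated the critical case in [2]. They showed in [1] that beyond it, pathwise uniqueness can fail for planar Brownian motion. Thus adding Brownian noise does not by itself guarantee uniqueness in problems of this type.

The paper is arranged as follows. Section 2 contains the deterministic theory. In Section 3 we bound the distance from one solution to all the others by a single non-anticipating envelope. In Section 4 we show that a bilinear expression in the envelope and the position of $W$ yields a supermartingale, and we deduce the results on SLE.

### 1.1. Notation

All functions of time are continuous, and their convergence is uniform on compact intervals. We write

$$
\|f\|_t=\sup_{s\le t}|f(s)|,\qquad U_f[s,t]=\sup\{f(v)-f(u):s\le u\le v\le t\}.
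$$

Relations such as $X\,dI=\lambda\,dt$ are relations between measures on the time axis. We will use the standard fact that if $f$ is continuous and of finite variation, then the measure $df$ vanishes on $\{f=0\}$.

Given $\rho_L,\rho_R>-2$, we put

$$
a=\rho_L+2,\qquad b=\rho_R+2,\qquad P=|\rho_L|,\qquad Q=|\rho_R|.
$$

Then $a,b>0$, $P<a+2$ and $Q<b+2$. The letter $C$ denotes a constant that depends only on the weights and may change from line to line.

## 2. Reflection Between Two Self-Generated Barriers

### 2.1. Basic Definitions and Properties

We begin with one barrier. The following map is a special case of the multivalued Skorokhod map of [5]. The comparison argument in the proof is the usual one for Skorokhod problems; see, for example, [4, Section 2].

**Lemma 2.1.** *Let $\mu\ge0$ and $f(0)\ge0$. There is a unique non-decreasing function $K=\Psi_\mu(f)$ such that*

$$
K(0)=0,\qquad f+K\ge0,\qquad (f+K)\,dK=\mu\,dt.
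$$

*It has the following properties.*

1. *If $f\le f'$ then $\Psi_\mu(f)\ge\Psi_\mu(f')$. In general, $\|\Psi_\mu(f)-\Psi_\mu(f')\|_t\le\|f-f'\|_t$.*
2. *The map $\Psi_\mu$ is convex.*
3. *Let $g$ be non-decreasing with $g(0)=0$, and put $k=\Psi_\mu(f-g)-\Psi_\mu(f)$. Then $k$ is non-decreasing and $0\le k\le g$. Moreover, $|\Psi_\mu(f+e)-\Psi_\mu(f)|\le k$ whenever $|e|\le g$.*

*Proof.* Let $K$ be a solution for $f$, and put $Z=f+K$. Let $K'$ be non-decreasing with $K'(0)=0$, $Z'=f'+K'\ge0$ and $Z'\,dK'\ge\mu\,dt$. We claim that

$$
K(t)\le K'(t)+\delta,\qquad\text{where }\delta=\sup_{s\le t}(f'(s)-f(s))^+.\tag{2.1}
$$

On any subinterval of $[0,t]$ where $K>K'+\delta$, we have $Z>Z'\ge0$. Hence $Z\,dK'\ge\mu\,dt=Z\,dK$, and $K-K'$ is non-increasing there. This proves (2.1), and with it uniqueness and property 1.

For $\mu=0$, the solution is $K(t)=\sup_{s\le t}(-f(s))^+$. If $\mu>0$, $f$ is smooth and $f(0)>0$, then the equation $\dot Z=\dot f+\mu/Z$ has a positive global solution. Existence for general $f$ follows by approximation and property 1, because the defining relations are preserved by uniform limits.

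For property 2, let $K_1,K_2$ be the solutions for $f_1,f_2$. If $\mu>0$, then $Z_i>0$ almost everywhere and $dK_i\ge\mu\,dt/Z_i$. Therefore

$$
\frac{Z_1+Z_2}2\,d\Big(\frac{K_1+K_2}2\Big)\ge\mu\,dt,
$$

and this is trivially true for $\mu=0$. Now (2.1) gives midpoint convexity, and convexity follows by continuity.

For property 3, the bounds $0\le k\le g$ come from property 1. The reflected function for $f-g$ is $Z-g+k\le Z$. Restart both problems at a time $s$. Their inputs are again ordered, so the increments of $\Psi_\mu(f-g)$ after $s$ dominate those of $\Psi_\mu(f)$. Hence $k$ is non-decreasing. Finally, if $|e|\le g$, then monotonicity and convexity give

$$
\Psi_\mu(f)+k\ge\Psi_\mu(f+e)\ge\Psi_\mu(f+g)\ge2\Psi_\mu(f)-\Psi_\mu(f-g)=\Psi_\mu(f)-k.\qquad\square
$$

**Definition 2.2 (Two-barrier problem).** Let $\lambda\in[0,1]$, $x,y\ge0$ and $w(0)=0$. A pair $(I,J)$ of non-decreasing functions vanishing at $0$ *solves the two-barrier problem for $w$ from $(x,y)$* if

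$$
X:=x+w+aI-\rho_RJ\ge0,\qquad Y:=y-w+bJ-\rho_LI\ge0,\qquad X\,dI=Y\,dJ=\lambda\,dt.\tag{2.2}
$$

Equivalently,

$$
aI=\Psi_{a\lambda}(x+w-\rho_RJ),\qquad bJ=\Psi_{b\lambda}(y-w-\rho_LI).\tag{2.3}
$$

The *width* $S=X+Y=x+y+2(I+J)$ is non-decreasing.

To recover (1.1), take $\lambda=1$ and $x=y=0$, and put

$$
W=w+\rho_LI-\rho_RJ,\qquad V^L=-2I,\qquad V^R=2J.
$$

Then $X=W-V^L$ and $Y=V^R-W$. The solutions of (1.1) correspond exactly to those solutions of (2.2) for which $dI$ does not charge $\{X=0\}$ and $dJ$ does not charge $\{Y=0\}$. The case $\lambda=0$ is the doubly perturbed equation.

If $\lambda>0$, then $\{X=0\}$ is Lebesgue null, and so $S(t)>0$ for $t>0$. At positive times in this set we have $Y>0$ and $dJ=\lambda\,dt/Y$. Consequently,

$$
\text{if }\lambda>0,\text{ then }dJ\text{ does not charge }\{X=0\}\text{ and }dI\text{ does not charge }\{Y=0\}.\tag{2.4}
$$

The next estimate is an oscillation inequality of the kind introduced in [3]. It will matter that each bound involves the oscillation of $w$ in one direction only.

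**Lemma 2.3.** *For every solution and all $s<t$,*

$$
J(t)-J(s)\le C\big(U_w[s,t]+\sqrt{\lambda(t-s)}\big),\qquad
I(t)-I(s)\le C\big(U_{-w}[s,t]+\sqrt{\lambda(t-s)}\big).
$$

*The constant $C$ is locally bounded as a function of the weights.*

*Proof.* By symmetry it suffices to consider $J$. Let $\delta=\sqrt{\lambda(t-s)}$. On a subinterval of $[s,t]$ where $Y>\delta$, the function $J$ increases by at most $\delta$. The same is true of $I$ where $X>\delta$.

We may therefore assume that there is a last time $t_2\in[s,t]$ with $Y(t_2)\le\delta$. Then $J(t)-J(t_2)\le\delta$. Let $t_1$ be the last time in $[s,t_2]$ with $X(t_1)\le\delta$, or $t_1=s$ if there is none. Then $I(t_2)-I(t_1)\le\delta$, and the equation for $Y$ gives

$$
Y(t_1)+b\,(J(t_2)-J(t_1))\le(1+P)\delta+U_w[s,t].
$$

If $t_1>s$, then also $2J(t_1)\le S(t_1)\le\delta+Y(t_1)$. Adding the bounds for the three intervals proves the lemma. $\square$

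**Proposition 2.4 (Closure).** *Suppose that the drivers, initial states, weights and parameters $\lambda$ of a sequence of problems converge, with limiting weights greater than $-2$. Then any sequence of solutions is relatively compact, and each limit point solves the limiting problem.*

*Proof.* Compactness follows from Lemma 2.3. If $X_n\to X$ and $I_n\to I$, then $X_n\,dI_n\to X\,dI$ weakly on compact intervals. The same holds for $Y_n\,dJ_n$. $\square$

**Proposition 2.5.** *The two-barrier problem always has a solution. If $x+y>0$, the solution is unique. In that case it is a continuous and non-anticipating function of the data.*

*Proof.* Work on $[0,T]$, and let $x+y\ge s_0>0$. By symmetry we may assume that $y\ge s_0/2$. By Lemma 2.3 there is $t_1>0$, depending only on $s_0$, the weights and the modulus of continuity of $w$, such that every solution has $Y\ge s_0/4$ on $[0,t_1]$. On this interval, $J$ is then a fixed point of

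$$
J\mapsto\lambda\int_0^\cdot\frac{du}{Y(u)\vee(s_0/4)},
$$

where $I$ is computed from $J$ by the first equation in (2.3), and $Y$ by (2.2). By Lemma 2.1, the map $J\mapsto Y$ is Lipschitz in each norm $\|\cdot\|_t$. Picard iteration therefore gives a unique fixed point.

This fixed point satisfies $J(t)\le4t/s_0$. Since $\Psi_\mu(0)(t)=\sqrt{2\mu t}$, it also satisfies $aI(t)\le\sqrt{2at}+\|w\|_t+QJ(t)$. After decreasing $t_1$, we thus have $Y\ge s_0/4$ on $[0,t_1]$, so the fixed point is a solution. The width never decreases, so the construction can be repeated with the same $t_1$.

Continuity follows from uniqueness and Proposition 2.4. That proposition also gives a solution from $(0,0)$, as a limit point of the solutions from $(1/n,1/n)$. $\square$

### 2.2. A Sharp Criterion for Uniqueness

Non-uniqueness can thus arise only at the origin. We now determine when it does. The threshold is the same as the one found by Davis [8] for $\lambda=0$.

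**Theorem 2.6.** *Let $\lambda=1$.*

1. *If $PQ\le ab$, then the two-barrier problem has a unique solution for every continuous driver.*
2. *If $PQ>ab$, then there is a $\frac12$-Hölder driver $w$, piecewise linear on $(0,\infty)$, for which (1.1) has two distinct solutions.*

*Proof of part 1.* Choose $c\in(0,\infty)$ with $Q\le ac$ and $cP\le b$. For two solutions, put $i=I-\tilde I$, $j=J-\tilde J$ and $m=\max(|i|,c|j|)$. It suffices to show that $dm\le0$ on $\{m>0\}$.

Consider the set where $i\ge c|j|$ and $i>0$. On this set $X-\tilde X=ai-\rho_Rj\ge0$. Where $X>0$, we have $X\,d\tilde I\ge\tilde X\,d\tilde I=X\,dI$, and so $di\le0$. Where $X=0$, we also have $\tilde X=0$. There $d(ai-\rho_Rj)=0$, and $dj=0$ by (2.4), so $di=0$.

The three other cases, in which $m$ equals $-i$ or $\pm cj$, are symmetric. Hence $m\equiv0$.

*Proof of part 2.* Put $p=\rho_L/a<1$ and $q=\rho_R/b<1$, so that $|pq|>1$. Fix $\eta>0$ so small that

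$$
1<R:=1+(2-p-q)\eta<|pq|.
$$

Let $\varphi$ start at $0$, fall linearly by $1+\eta$ on $[0,\frac12]$, and rise linearly by $1+(2-p)\eta$ on $[\frac12,1]$. Let $F_\lambda(x,y)=R^{-1}(X(1),Y(1))$ for the solution driven by $\varphi$ from $(x,y)\ne(0,0)$.

Take $\lambda=0$ and $(x,y)$ near $(1,0)$. Only $I$ increases while $\varphi$ falls, and at time $\frac12$ we have $X=0$ and $Y=1+(1-p)\eta+y+p(x-1)$. Only $J$ increases while $\varphi$ rises. This gives

$$
F_0(x,y)=\Big(1+\frac qR\big(y+p(x-1)\big),\ 0\Big).\tag{2.5}
$$

Choose a rectangle $\mathcal R=[1-\delta,1+\delta]\times[0,\delta']$, with $\delta<1$, on which (2.5) is valid and for which $|pq|\delta-|q|\delta'>R\delta$. Then $F_0$ sends the two vertical sides of $\mathcal R$ into different components of $\{|x-1|>\delta\}$.

By Proposition 2.5, $F_\lambda\to F_0$ uniformly on $\mathcal R$ as $\lambda\to0$. Fix $\lambda>0$ so small that $F_\lambda$ has the same property and its second coordinate is at most $\delta'$ on $\mathcal R$. Every path in $\mathcal R$ joining the vertical sides then has a subpath whose image under $F_\lambda$ is another such path. By induction, for each $n$ there are $z_n^\pm\in\mathcal R$ such that $F_\lambda^n(z_n^\pm)$ has first coordinate $1\pm\delta$.

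For $k\in\mathbb Z$, let $t_k=\lambda R^{2k}/(R^2-1)$. Define $w$ by $w(0)=0$ and

$$
w(t)=\frac{\varphi(1)R^k}{R-1}+R^k\varphi\Big(\frac{t-t_k}{\lambda R^{2k}}\Big),\qquad t_k\le t\le t_{k+1}.
$$

This function is piecewise linear on $(0,\infty)$ and satisfies $w(R^2t)=Rw(t)$, so it is $\frac12$-Hölder. By scaling, the problem with parameter $1$ and driver $w$ takes the state $R^kz$ at time $t_k$ to the state $R^{k+1}F_\lambda(z)$ at time $t_{k+1}$.

Start from $R^{-n}z_n^\pm$ at time $t_{-n}$, and let $n\to\infty$. Proposition 2.4 gives two solutions from the origin with $X(t_0)=1\pm\delta$.

For each of them, $X$ has locally finite variation on $(0,\infty)$, so $dX$ vanishes on $\{X=0\}\cap(0,\infty)$. Neither $dw$ nor $dJ$ charges this Lebesgue null set, and hence $dI$ does not either. The same argument applies to $Y$. Both solutions therefore solve (1.1). $\square$

## 3. Comparison Results

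In this section we fix a driver $w$ on $[0,1]$ and a solution $(I,J)$ from the origin. We compare it with all other solutions at once. To allow for additional force points later, we let the other solutions have slightly different drivers.

**Definition 3.1.** Let $M\ge0$ and $t\le1$. A triple $(\tilde I,\tilde J,e)$ is an *$M$-competitor on $[0,t]$* if $e$ is absolutely continuous with $e(0)=0$, the pair $(\tilde I,\tilde J)$ solves the two-barrier problem for $w+e$ from the origin on $[0,t]$, and

$$
|\dot e(s)|\le\min\big\{1,\ M(\|\tilde I-I\|_s+\|\tilde J-J\|_s)\big\}\quad\text{for a.e. }s\le t.
$$

The $0$-competitors are just the solutions for $w$.

**Proposition 3.2.** *For each $M$ there are continuous non-decreasing functions $\ell,r,G$ on $[0,1]$, vanishing at $0$, with the following properties. Write $D=\ell+r+G$.*

1. *Every $M$-competitor satisfies $|\tilde I-I|\le\ell$, $|\tilde J-J|\le r$ and $|e|\le G$.*
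2. *We have $a\ell\le Qr+G$, $br\le P\ell+G$ and $dG\le MD\,dt$.*
3. *We have*
$$
X\,d\ell\le(Qr+G-a\ell)\,d(I+\ell),\qquad Y\,dr\le(P\ell+G-br)\,d(J+r).
$$
4. *We have $D(t)\le C(U_w[0,t]+\sqrt t)$.*
5. *The values $\ell(t),r(t),G(t)$ are Borel functions of the restriction of $(w,I,J)$ to $[0,t]$.*

*Proof.* Let $\ell_*(t)$ and $r_*(t)$ be the suprema of $\|\tilde I-I\|_t$ and $\|\tilde J-J\|_t$ over all $M$-competitors on $[0,t]$. By Proposition 2.5, every competitor extends to $[0,1]$ with $e$ held constant. By Lemma 2.3, the competitors on $[0,1]$ are equicontinuous. Hence $\ell_*$ and $r_*$ are continuous and non-decreasing, and they vanish at $0$.

The constraint on $e$, written in integrated form, is preserved by uniform limits. Proposition 2.4 therefore shows that $\ell_*(t)$ and $r_*(t)$ are upper semicontinuous functions of $(w,I,J)|_{[0,t]}$. In particular they are Borel.

Define

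$$
G(t)=\int_0^t\min\{1,M(\ell_*+r_*)\}\,ds,\qquad g_L=Qr_*+G,\qquad g_R=P\ell_*+G.
$$

With $f_L=w-\rho_RJ$ and $f_R=-w-\rho_LI$, define

$$
a\ell=\Psi_{a\lambda}(f_L-g_L)-\Psi_{a\lambda}(f_L),\qquad
br=\Psi_{b\lambda}(f_R-g_R)-\Psi_{b\lambda}(f_R).
$$

Property 5 is now clear. By Lemma 2.1(3), $\ell$ and $r$ are non-decreasing, with $a\ell\le g_L$ and $br\le g_R$.

For a competitor we have $|e|\le G$, and

$$
a\tilde I=\Psi_{a\lambda}\big(f_L+e-\rho_R(\tilde J-J)\big),\qquad |e-\rho_R(\tilde J-J)|\le g_L.
$$

Lemma 2.1(3) gives $|\tilde I-I|\le\ell$, and similarly $|\tilde J-J|\le r$. This is property 1. It implies that $\ell_*\le\ell$ and $r_*\le r$, and property 2 follows.

Put $u=g_L-a\ell$, so that $0\le u\le Qr+G-a\ell$. The reflected function for the input $f_L-g_L$ is $X-u$. Therefore

$$
(X-u)\,d(I+\ell)=\lambda\,dt=X\,dI,
$$

which says that $X\,d\ell=u\,d(I+\ell)$. The same argument applies to $r$, and property 3 follows.

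Finally, $U_{w+e}[0,t]\le U_w[0,t]+t$. Lemma 2.3, applied to $J$ and to $\tilde J$, gives $r_*(t)\le C(U_w[0,t]+\sqrt t)$. Since $G(t)\le t$, $a\ell\le Qr_*+G$ and $br\le P\ell+G$, property 4 follows. $\square$

## 4. Brownian Drivers

Throughout this section $\kappa>0$, and filtrations satisfy the usual conditions.

### 4.1. A Uniqueness Theorem

**Theorem 4.1.** *Let $\rho_L,\rho_R>-2$ and $\lambda\in[0,1]$. Let $B$ be an $(\mathcal F_t)$-Brownian motion, and let $(I,J)$ be an adapted solution on $[0,1]$ for $w=\sqrt\kappa B$ from the origin. Then, almost surely, for all $M\ge0$ and $t\le1$, the only $M$-competitor on $[0,t]$ is $(I,J,0)$.*

*Proof.* It suffices to treat a fixed integer $M$. Let $\ell,r,G,D$ be as in Proposition 3.2. These processes are adapted, and we must show that $D(1)=0$.

Since $w=X-aI+\rho_RJ$, we have $|w|\le CS$. In particular, almost surely $S(t)>0$ for all $t>0$. Put $\Delta=D/S$. We first show that $\Delta$ takes arbitrarily small values, and then that it is unlikely to grow once it is small.

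*Step 1: the envelope is sometimes narrow.* By Proposition 3.2(4),

$$
\Delta(t)\le C\xi(t),\qquad \xi(t):=\frac{U_w[0,t]+\sqrt t}{|w(t)|}.
$$

The law of $\xi(t)$ does not depend on $t$. For every $\eta>0$ we have $\mathbb P(\xi(1)<\eta)>0$, because $w$ stays within distance $1$ of any given steeply falling line through the origin with positive probability. Hence, with positive probability, $\xi(2^{-n})<\eta$ for infinitely many $n$. By Blumenthal's law this probability is one. Thus

$$
\liminf_{t\downarrow0}\Delta(t)=0\quad\text{a.s.}\tag{4.1}
$$

*Step 2: a bilinear functional.* For $t>0$, put $Z=X/S\in[0,1]$ and $d\sigma=dS/(2S)$. Since $X\,dI=Y\,dJ$, we have $S\,dI=Y\,d(I+J)$, and likewise for $J$. Therefore

$$
dI=Y\,d\sigma,\qquad dJ=X\,d\sigma.
$$

As $S$ has finite variation, it follows that

$$
dZ=\frac{dw}S+\big(a(1-Z)-bZ\big)\,d\sigma.
$$

By Proposition 3.2(3),

$$
Z\,d\ell\le(Qr+G-a\ell)(1-Z)\,d\sigma+(Qr+G)\,\frac{d\ell}S.
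$$

In the product rule for $Z\ell$, the two terms containing $a\ell(1-Z)$ cancel. Arguing symmetrically for $(1-Z)r$, we obtain

$$
\begin{aligned}
d(Z\ell)&\le\frac\ell S\,dw+\big[(Qr+G)(1-Z)-bZ\ell\big]d\sigma+(Qr+G)\frac{d\ell}S,\\
d((1-Z)r)&\le-\frac rS\,dw+\big[(P\ell+G)Z-a(1-Z)r\big]d\sigma+(P\ell+G)\frac{dr}S.
\end{aligned}\tag{4.2}
$$

Here an inequality means that the right side minus the left side is the differential of a non-decreasing process.

Define

$$
N=(a+2)Z\ell+(b+2)(1-Z)r.
$$

When the inequalities (4.2) are added with these weights, the coefficients of $Z\ell\,d\sigma$ and $(1-Z)r\,d\sigma$ are

$$
(b+2)P-(a+2)b\qquad\text{and}\qquad(a+2)Q-(b+2)a.
$$

Because $P<a+2$ and $Q<b+2$, they are strictly less than $2(a+2)$ and $2(b+2)$, respectively. Hence there is $\theta>0$, depending only on the weights, such that

$$
dN\le\frac{(a+2)\ell-(b+2)r}S\,dw+\big[(2-\theta)N+c_1G\big]d\sigma+2c_2\frac{D\,dD}S,\tag{4.3}
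$$

where $c_1=\max(a,b)+2$ and $2c_2=c_1(1+P+Q)$.

We have $N\ge2\min(\ell,r)$. Proposition 3.2(2) gives $\max(\ell,r)\le C(\min(\ell,r)+G)$. So there is $c_3>0$, depending only on the weights, with

$$
\theta N+c_1G\ge c_3D,\qquad c_3D\le N+c_1G\le c_1D.\tag{4.4}
$$

*Step 3: a supermartingale.* Put

$$
H=\frac{N+c_1G}S-c_2\Delta^2.
$$

We have $d(1/S)=-2\,d\sigma/S$ and $d(\Delta^2)=2D\,dD/S^2-4\Delta^2\,d\sigma$. The terms in $D\,dD$ therefore cancel. From (4.3), (4.4) and $dG\le MD\,dt$ we get

$$
dH\le\frac{(a+2)\ell-(b+2)r}{S^2}\,dw-\big(c_3\Delta-4c_2\Delta^2\big)\,d\sigma+c_1M\Delta\,dt.\tag{4.5}
$$

Let $\eta_0=c_3/(4c_2)$. While $\Delta\le\eta_0$, the $d\sigma$ term in (4.5) is non-positive, and

$$
\tfrac12c_3\Delta\le H\le c_1\Delta.\tag{4.6}
$$

Thus, with $c_4=2c_1M/c_3$, the process $e^{-c_4t}H(t)$ is a non-negative local supermartingale on any stochastic interval that is bounded away from $0$ and on which $\Delta\le\eta_0$.

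*Step 4: conclusion.* Fix $\eta,\delta\in(0,\eta_0)$ and $\varepsilon\in(0,1)$. Let

$$
T=\inf\{t\ge\varepsilon:\Delta(t)\le\eta\}\wedge1,\qquad T'=\inf\{t\ge T:\Delta(t)\ge\eta_0\}\wedge1.
$$

Step 3, Fatou's lemma and (4.6) give

$$
\mathbb E[\Delta(T');\,T<1]\le c_5\eta,\qquad c_5=2c_1e^{c_4}/c_3.
$$

On the event $\{T<1,\ \Delta(1)>\delta\}$ we have $\Delta(T')>\delta$. Hence

$$
\mathbb P(\Delta(1)>\delta)\le\mathbb P(T=1)+c_5\eta/\delta.
$$

By (4.1), the first term on the right tends to $0$ as $\varepsilon\to0$. Letting $\eta\to0$ and then $\delta\to0$, we obtain $D(1)=0$ almost surely. $\square$

### 4.2. Two Force Points

**Theorem 4.2.** *Let $\rho_L,\rho_R>-2$ and $\lambda\in[0,1]$. For almost every Brownian path $B$, the following statements hold with $w=\sqrt\kappa B$.*

1. *The two-barrier problem for $w$ from the origin has exactly one solution $(I,J)$ on $[0,\infty)$.*
2. *If $w_n\to w$ and $(x_n,y_n)\to(0,0)$, and the weights and parameters $\lambda$ also converge to the given ones, then any corresponding solutions converge to $(I,J)$.*
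3. *If $\lambda=1$, then $(I,J)$ gives a solution of (1.1), and (1.1) has no other solution.*

*Moreover, $(I,J)$ is adapted to the completed filtration of $B$.*

*Proof.* Let $(I_n,J_n)$ be the solution for $\sqrt\kappa B$ from $(1/n,1/n)$. It is adapted by Proposition 2.5. By Lemma 2.3, the laws of $(B,I_n,J_n)$ are tight. Under any limit law, $(I,J)$ solves the problem from the origin, by Proposition 2.4. Also, $B$ is a Brownian motion in the filtration generated by $(B,I,J)$, since the independence of its future increments passes to the limit.

Theorem 4.1 with $M=0$ shows that, almost surely, the path $w$ has only one solution on $[0,1]$. Since $S(1)>0$, Proposition 2.5 extends uniqueness to $[0,\infty)$. The diameter of the set of solutions on a compact interval is upper semicontinuous in $w$, so the drivers with a unique solution form a Borel set. This proves part 1.

Part 2 follows from part 1 and Proposition 2.4. In particular $(I_n,J_n)\to(I,J)$ almost surely, which proves adaptedness.

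For part 3, note that $X$ is a continuous semimartingale with $\langle X\rangle_t=\kappa t$ and $\int_0^tds/X\le I(t)<\infty$. Let $L_t^z$ be its local times, taken right-continuous in $z$ [13, Chapter VI]. The occupation formula gives $\int_0^\infty L^z_t\,dz/z<\infty$, so $L^0_t=0$. Tanaka's formula for $X=X^+$ then gives

$$
\int_0^t\mathbf 1_{\{X=0\}}\,dX=0.
$$

The set $\{X=0\}$ is Lebesgue null, so $dw$ contributes nothing to this integral. By (2.4), neither does $dJ$. Hence $dI$ does not charge $\{X=0\}$. The same argument applies to $J$, so we have a solution of (1.1). Its uniqueness follows from part 1. $\square$

**Remark 4.3.** Part 2 shows that the solutions driven by any uniform approximation of $\sqrt\kappa B$, such as piecewise linear interpolation, converge almost surely. By Skorokhod's representation theorem it also gives an invariance principle: if random drivers converge in law to $\sqrt\kappa B$, then any measurable choice of solutions converges in law jointly with them. For $\lambda=0$, the theorem gives another proof of the uniqueness result of [6, 9] for doubly perturbed Brownian motion.

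### 4.3. Several Force Points

Consider force points $x^1,\dots,x^m\in(-\infty,0^-]\cup[0^+,\infty)$ with real weights $\rho^1,\dots,\rho^m$. A *solution* for the driver $w$ is a continuous function $(W,V^1,\dots,V^m)$ such that $V^j\le W$ for the left points, $V^j\ge W$ for the right points, and

$$
W_t=w_t+\sum_j\int_0^t\frac{\rho^j\,ds}{W_s-V^j_s},\qquad V^j_t=x^j+\int_0^t\frac{2\,ds}{V^j_s-W_s},\tag{4.7}
$$

with absolutely convergent integrals. Its *continuation threshold* $\tau$ is the first time $t$ at which either the left points located at $W_t$, or the right points located at $W_t$, have total weight at most $-2$. We assume that the total weights at $0^-$ and at $0^+$ both exceed $-2$, so that $\tau>0$.

We use the following result of Miller and Sheffield [11, Definition 2.1 and Theorem 2.2]. There is a filtered probability space carrying a Brownian motion $B$ and an adapted solution of (4.7) for $w=\sqrt\kappa B$, defined up to its continuation threshold. They also prove that the joint law of $B$ and the solution is unique, but we need only existence.

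**Theorem 4.4.** *For almost every Brownian path $B$, the system (4.7) with $w=\sqrt\kappa B$ has a solution defined up to its continuation threshold $\tau$, and every solution on an interval $[0,T]$ with $T<\tau$ coincides with it. For the completed filtration of $B$, the time $\tau$ is a stopping time and the solution is adapted. In particular, SLE$_\kappa(\underline\rho)$ is the pathwise unique strong solution of (4.7).*

*Proof.* Let $(W,V)$ be the adapted solution just described. Let $(\tilde W,\tilde V)$ be any solution on $[0,T]$, $T<\tau$, for the same path $w$. It suffices to show that, outside one null set, if the two solutions agree on $[0,s]$ for some $s<T$, then they agree on a longer interval.

*Step 1: reduction to the points located at $W_s$.* For two force points on the same side,

$$
\frac d{dt}(V^i-V^j)=-\frac{2(V^i-V^j)}{(V^i-W)(V^j-W)}\quad\text{a.e.},
$$

so their distance does not increase. The left points located at $W_s$, if there are any, therefore move as a single point $V^L$ after time $s$. Its weight $\rho_L$ exceeds $-2$, because $s<\tau$. The same holds on the right, and for the second solution. We call all the other force points *distant*.

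Shift time and space so that $s=0$ and $W_s=0$. Put

$$
I=\int_0^\cdot\frac{du}{W-V^L},\qquad J=\int_0^\cdot\frac{du}{V^R-W}.
$$

If no left point is located at $W_s$, we set $I=0$ and $\rho_L=0$, and similarly on the right. Then $W=w+h+\rho_LI-\rho_RJ$, where $h$ is the contribution of the distant points. Define $\tilde I,\tilde J,\tilde h$ in the same way, and let $e=\tilde h-h$.

On a short interval, the distant points stay a positive distance from $W$ in both solutions. Let $\Phi=|e|+\sum_j|\tilde V^j-V^j|$, where the sum is over the distant points. On that interval, for some finite $M_0$ depending on the two solutions,

$$
|\dot e|+\sum_j\Big|\frac d{dt}(\tilde V^j-V^j)\Big|\le M_0\big(\Phi+|\tilde I-I|+|\tilde J-J|\big)\quad\text{a.e.}
$$

By Gronwall's inequality, there is a finite $M$ such that, for almost every small $t$,

$$
\Phi(t)+|\dot e(t)|\le M\big(\|\tilde I-I\|_t+\|\tilde J-J\|_t\big).\tag{4.8}
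$$

It therefore suffices to show that $(\tilde I,\tilde J)=(I,J)$ for small times.

*Step 2: points on at most one side.* If no force point is located at $W_s$, there is nothing left to prove. Suppose that only left points are located there. Then $aI=\Psi_a(w+h)$ and $a\tilde I=\Psi_a(w+\tilde h)$. Lemma 2.1 and (4.8) give

$$
a\|\tilde I-I\|_t\le\|e\|_t\le Mt\,\|\tilde I-I\|_t,
$$

so $\tilde I=I$ for small $t$. The case of right points is symmetric.

*Step 3: points on both sides.* The distance between a left point and a right point is strictly increasing. This case can therefore occur only when the original time $s$ is $0$.

Let $\zeta$ be the first time at which the distance from $W$ to some distant point falls to half of its initial value, or $\zeta=1$ if this does not happen before time $1$. Then $\zeta$ is a stopping time and $0<\zeta<\tau$. The process

$$
w^0=\sqrt\kappa B+h(\cdot\wedge\zeta)
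$$

has a bounded adapted drift. By Girsanov's theorem, $w^0/\sqrt\kappa$ is a Brownian motion on $[0,1]$ under an equivalent probability measure.

On $[0,\zeta]$, the pair $(I,J)$ solves the two-barrier problem for $w^0$ from the origin, with $\lambda=1$. Since $S(\zeta)>0$, Proposition 2.5 extends it to an adapted solution on $[0,1]$. Theorem 4.1 applies to this solution. Its exceptional null set does not depend on $(\tilde W,\tilde V)$.

For small times, $(\tilde I,\tilde J)$ solves the two-barrier problem for $w^0+e$. The right side of (4.8) tends to $0$ with $t$, so $(\tilde I,\tilde J,e)$ is an $M$-competitor on a short interval. Hence it equals $(I,J,0)$ there. This proves uniqueness.

*Step 4: measurability.* The conclusion just obtained is a property of the path $B$ alone. It holds on the projection of a Borel set of full measure in the path space of $(B,W,V)$. That projection is analytic, so it is Wiener measurable, and it has measure one.

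Fix $T$. Almost surely on $\{T<\tau\}$, the driver $w|_{[0,T]}$ has exactly one solution that has not reached its threshold by time $T$. On $\{T\ge\tau\}$ it has none, because any solution agrees with $(W,V)$ on $[0,\tau)$ and hence, by continuity, at $\tau$. The pairs consisting of a driver on $[0,T]$ and such a solution form a Borel set. Therefore the event $\{T<\tau\}$, and on it the solution up to time $T$, are measurable for the completed $\sigma$-field generated by $B|_{[0,T]}$. $\square$
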